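\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{{\LARGE\sf Below One Half: Bond Percolation on Plane
Triangulations of Minimum Degree Six}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angel, Benjamini and Horesh asked whether every plane triangulation with all
degrees at least six has bond percolation threshold at most
$2\sin(\pi/18)\approx0.347$, the value for the triangular lattice. The best
bound known to us for the whole class is $1/2$. We prove the bound
$\sqrt2-1\approx0.414$, together with a linear lower bound on the percolation
probability that is uniform over triangulations and vertices. No upper bound
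on the degrees is assumed. The question itself is not settled. The proof cuts
the triangulation into a flat branching graph and uses the random-cluster model
with cluster weight $2-\sqrt2$, for which the cuts drop out of an exact
boundary identity.
\end{abstract}

\section{Introduction}

The critical probability of a percolation model is known exactly for only a few
planar lattices, and symmetry is essential in each case. For the triangular
lattice ${\mathbb T}$, the site threshold is $1/2$ \cite{kesten} and the bond
threshold is $2\sin(\pi/18)$, as predicted by Sykes and Essam \cite{se} and
proved by Wierman \cite{wierman}. Benjamini and Schramm \cite{bs} proposed to
study how thresholds depend on the geometry of the graph when no symmetry is
available.

A natural test is provided by triangulations of the plane in which every vertex
has degree at least six. If each face is made an equilateral triangle, these
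are the triangulations of nonpositive curvature, and ${\mathbb T}$ is the only
flat one. Angel, Benjamini and Horesh \cite{abh} showed that ${\mathbb T}$ is
extremal in this class for the isoperimetric inequality. They asked whether it
also has the largest site threshold and the largest bond threshold.

For sites, Haslegrave and Panagiotis \cite{hp} obtained the bound $2/3$, and
Li \cite[Theorem D]{li} has recently proved the sharp bound $1/2$. Li's proof
starts from an orthogonality identity \cite{openai} that depends on the symmetry
between open and closed sites. Bond percolation on a triangulation has no such
symmetry. The bond threshold never exceeds the site threshold, so it is at most
$1/2$; a Peierls argument giving this bound under an isoperimetric condition is
due to Georgakopoulos and Panagiotis \cite{gp}. We know of no better bound
valid for the whole class.

In this paper we lower the bound to $\sqrt2-1$. This closes more than half of
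the gap to the conjectured value, but \emph{we do not reach that value}.
Section~\ref{last} shows exactly where the method stops.

Our tool is the {\bf parafermionic observable} of Smirnov \cite{smirnov} and
Riva and Cardy \cite{rc}, with the isoradial weights treated in \cite{bds}.
Summing its local relation over a domain gives an identity among boundary
terms. This use of such observables goes back to Duminil-Copin and Smirnov
\cite{ds}. It was applied to the random-cluster model, also on many-sheeted
domains, in \cite{dc,dst}. We derive from scratch the form that we need.

The summation requires a flat surface, so it fails at a vertex of degree larger
than six. We therefore cut the triangulation along rays issuing from such
vertices. The cuts produce new boundary terms. For percolation these have the
wrong sign, and they are present all along the cuts. The main observation is
that they vanish for the random-cluster model with cluster weight
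$q=2-\sqrt2$. Since $q<1$, that model is dominated by independent percolation,
and the density needed turns out to be $\sqrt2-1$. A differential inequality of
Duminil-Copin and Tassion \cite{dt} then produces an infinite cluster.

Section~\ref{def} describes the layers of a triangulation, constructs the cut
graph and states the results. The proofs are in Section~\ref{proofs}.
Section~\ref{last} treats other cluster weights.

\section{Definitions and results}\label{def}

Throughout, $G$ is the graph of a locally finite simplicial triangulation of
the plane in which every vertex has degree at least six. Under ${\mathbb P}_p$,
edges are open independently with probability $p$. The threshold $p_c(G)$ is
the infimum of those $p$ for which an infinite open cluster has positive
probability.

\subsection{The layers of a triangulation}

Fix a vertex $o$ and one of its neighbors $x_*$. Let $\Sigma_n$ be the set of
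vertices at distance $n$ from $x_*$, so that $o\in\Sigma_1$. The {\bf parents}
and {\bf children} of $z\in\Sigma_n$ are its neighbors in $\Sigma_{n-1}$ and in
$\Sigma_{n+1}$. The following description is standard (see, for example,
\cite{bp}); we include the short proof.

\begin{proposition}\label{layers}
For $n\ge1$, the set $\Sigma_n$ induces a cycle, which we read from left to
right in the clockwise direction. The following statements hold.
\begin{enumerate}
\item Each vertex of $\Sigma_n$ has one or two parents, and only one if $n=1$.
\item Each edge $e$ of $\Sigma_n$ has an {\bf apex} $a(e)\in\Sigma_{n+1}$,
whose parents are the two endpoints of $e$.
\item Let $e$ and $e'$ be the edges of $\Sigma_n$ to the left and right of $z$.
The children of $z$ form a subpath $a(e),w_1,\dots,w_k,a(e')$ of
$\Sigma_{n+1}$. Each $w_i$ has $z$ as its only parent, and
\[
k=k(z)=\deg z-4-\#\{\text{parents of }z\}.
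\]
\end{enumerate}
In particular, $k(z)\ge1$ whenever $z$ has only one parent.
\end{proposition}

\noindent{\it Proof.}
We build abstract triangulated discs $D_1\subset D_2\subset\cdots$ with
compatible simplicial maps $f:D_n\to G$, starting from the star of $x_*$.
Suppose that $f$ is an isomorphism on the link of each interior vertex of
$D_n$. Suppose also that the link of each boundary vertex is a path with three
or four vertices, which $f$ maps injectively.

For a boundary vertex $z$, at least two neighbors of $f(z)$ lie outside the
image of this path. Attach a triangle to each boundary edge, and then a fan of
triangles at each $z$, so that the link of $z$ becomes a cycle of length
$\deg f(z)$. This gives $D_{n+1}$, and $f$ extends to it in a unique way that
is an isomorphism on these links. The link of a new vertex is a path with three
or four vertices. Its image is a nonbacktracking walk in a cycle of length at
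least six, so it is mapped injectively. This completes the induction.

The union of the $D_n$ is a triangulated plane on which $f$ is a covering map.
Hence $f$ is an isomorphism. The boundary of $D_n$ corresponds to $\Sigma_n$,
and the statements follow from the construction. \hfill$\Box$

\subsection{The cut graph}\label{cut}

We now define, level by level, a family of subpaths of the cycles $\Sigma_n$,
called {\bf rows}. The first and last vertices of a row are its {\bf ends}, and
the other vertices are {\bf inner}. Each end will have exactly one parent.

The only row of level $1$ is the edge of $\Sigma_1$ whose left endpoint is $o$.
Let $z_0,\dots,z_m$ be a row of level $n$, and call $z_i$ a {\bf break} if
$k(z_i)\ge1$. Both ends are breaks. For each pair of consecutive breaks
$z_i,z_j$, with $i<j$, declare
\begin{equation}\label{daughter}
w,\ a(z_iz_{i+1}),\ \dots,\ a(z_{j-1}z_j),\ w'
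\end{equation}
to be a row of level $n+1$. Here $w$ is the rightmost one-parent child of
$z_i$, and $w'$ is the leftmost one-parent child of $z_j$. The sequence
(\ref{daughter}) is a subpath of $\Sigma_{n+1}$, because $k$ vanishes strictly
between $z_i$ and $z_j$.

Distinct rows have no edge in common, although they may share an end. Indeed,
if this holds at level $n$, then each apex is an inner vertex of at most one
row of level $n+1$. It is not an end of any row, since it has two parents, and
every edge of (\ref{daughter}) contains an apex.

\begin{definition}
The {\bf cut graph} $H$ consists of disjoint copies of all the rows, together
with the following edges. For each edge $e$ of a row, both endpoints of $e$ are
joined to the inner vertex $a(e)$ at the next level. The left end of the first
row is again denoted by $o$.
\end{definition}

The natural map from $H$ to $G$ is injective on edges. Therefore
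\begin{equation}\label{HG}
{\mathbb P}_p(o\leftrightarrow\infty\text{ in }G)\ \ge\
{\mathbb P}_p(o\leftrightarrow\infty\text{ in }H).
\end{equation}

We give each vertex of $H$ six {\bf slots}, labelled by the directions of
${\mathbb T}$. Angles are in degrees, measured counterclockwise from the upward
vertical. The row edges to the left and right of a vertex occupy the slots $90$
and $-90$. The edges to the apexes above it on the left and right occupy $30$
and $-30$. The edges to its left and right parents occupy $150$ and $-150$. The
two slots of any edge thus differ by $180$.

At an inner vertex all six slots are occupied. An end has two edges and four
{\bf vacant} slots, which modulo $360$ are
\begin{equation}\label{vacant}
\begin{array}{ll}
30,\ 90,\ 150,\ 210&\text{at a left end},\\[2pt]
-210,\ -150,\ -90,\ -30&\text{at a right end}.
\end{array}
\end{equation}
We draw a vacant slot as a short stub.

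\begin{proposition}\label{plane}
The graph $H$ and its stubs can be drawn in the plane so that the slots at each
vertex occur in their counterclockwise order, every bounded face is a triangle,
and every stub lies in an unbounded face.
\end{proposition}

\noindent{\it Proof.}
Place the rows of level $n$, in their order, on disjoint segments of the line
at height $n$, and draw all edges straight. In the strip between heights $n$
and $n+1$, the triangles formed by an edge $e$ and its apex occur in the same
order at the bottom and at the top. Hence they do not overlap.

Consider the region of the strip between two consecutive such triangles. If
they share a vertex that is not a break, their apexes are adjacent and the
region is a triangular face. Otherwise their apexes lie in different rows, and
the upper side of the region contains the gap between these rows. That gap is
the lower side of another region of this second kind, in the next strip. So all
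regions of the second kind belong to unbounded faces, as do the two outer
regions of each strip and the half-plane below the first row. Finally, draw the
stubs of an end in the sector between its two edges that contains the
horizontal direction pointing away from its row. \hfill$\Box$

\subsection{Main results}

Put
\[
p_*=\sqrt2-1,\qquad \beta=\frac1{2\sin(\pi/8)}\approx1.307 .
\]

\begin{theorem}\label{main}
For every plane triangulation $G$ of minimum degree at least six, every vertex
$o$, and every $p\in(p_*,1)$,
\begin{equation}\label{theta}
{\mathbb P}_p(o\leftrightarrow\infty)\ \ge\
1-\Big(\frac{1-p}{1-p_*}\Big)^{\beta}\ \ge\ \frac{p-p_*}{1-p_*}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Every such triangulation satisfies $p_c(G)\le\sqrt2-1$.
\end{corollary}

The corollary is immediate. The theorem will follow from an inequality for the
random-cluster model on $H$. For a finite set $S$ of vertices of $H$, let $E(S)$
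be the set of edges with both endpoints in $S$. Let $\Delta S$ be the set of
adjacent pairs $(x,y)$ with $x\in S$ and $y\notin S$. Given $v,q>0$, the free
{\bf random-cluster measure} on subsets $\omega$ of $E(S)$ is
\[
\mu_S(\omega)\ \propto\ v^{|\omega|}\,q^{\,c(\omega)},
\]
where $c(\omega)$ is the number of components of the graph $(S,\omega)$.

\begin{theorem}\label{flux}
Let $v=\sqrt2-1$ and $q=2-\sqrt2$. For every finite set $S$ of vertices of $H$
containing $o$,
\begin{equation}\label{fluxineq}
\sum_{(x,y)\in\Delta S}\mu_S(o\leftrightarrow x)\ \ge\ \beta .
\end{equation}
\end{theorem}

\section{Proofs}\label{proofs}

We begin with the walk around the cluster of $o$ and three deterministic lemmas
about it. Let $\omega$ be any finite set of edges of $H$; these edges are called
open.

\begin{definition}
A {\bf corner} is a pair $(x,\phi)$, where $x$ is a vertex of $H$ and $\phi$ is
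a multiple of $60$, taken modulo $360$. It lies between the slots $\phi-30$ and
$\phi+30$ of $x$. Its {\bf successor} is
\[
\begin{array}{ll}
(y,\phi-120)&\text{if the slot $\phi+30$ holds an open edge $xy$},\\[2pt]
(x,\phi+60)&\text{otherwise}.
\end{array}
\]
In both cases we say that this step {\bf uses} the slot $\phi+30$ of $x$.
\end{definition}

The successor map is a permutation of the corners. Its orbits are the boundary
walks of the faces of the open clusters, each cluster being regarded as a plane
graph by itself.

Let $\gamma$ be the orbit of the corner $(o,-120)$, followed once from this
corner back to itself. Along $\gamma$ we keep track of $\phi$ as a \emph{real
number}, starting from $-120$ and adding $60$ or $-120$ at each step. A slot
used from a corner with real angle $\phi$ is said to be used {\bf at angle}
$\phi+30$. Each slot is used at most once, and only slots at vertices connected
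to $o$ are used.

\begin{lemma}\label{turn}
The walk $\gamma$ ends with $\phi=240$. It uses every vacant slot of every end
connected to $o$.
\end{lemma}

\noindent{\it Proof.}
Let $K$ be the open cluster of $o$. The starting corner is next to a stub, so
by Proposition~\ref{plane} it lies in the unbounded face of $K$, and $\gamma$
is the boundary walk of that face. Every stub at a vertex of $K$ lies in the
same face, which proves the second claim.

Let $\bar K$ be the union of $K$ and its bounded faces. By
Proposition~\ref{plane}, it is made of vertices, edges and triangular faces of
$H$, say $V$, $E$ and $T$ of them. It is connected and has no holes, so
$V-E+T=1$.

The steps of $\gamma$ along open edges correspond to the sides of edges of
$\bar K$ that do not border a triangle of $\bar K$. There are $2E-3T$ of them.
The other steps correspond to the slots at vertices of $\bar K$ that hold no
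edge of $\bar K$, and there are $6V-2E$ of those. The total change of angle is
therefore
\[
60(6V-2E)-120(2E-3T)=360(V-E+T)=360 . \eqno\Box
\]

The next lemma describes the effect of changing one edge $e=xy$. Let $\gamma^0$
and $\gamma^1$ be the walks for $\omega\setminus\{e\}$ and $\omega\cup\{e\}$.
Write $a$ and $b$ for the corners of $x$ just before and just after the slot of
$e$, and $a'$ and $b'$ for the corresponding corners of $y$. The steps at $e$
are $a\to b$ and $a'\to b'$ when $e$ is closed. They are $a\to b'$ and
$a'\to b$ when $e$ is open.

The two walks agree until they first reach $a$ or $a'$. If they never do, they
are identical. Otherwise we name the endpoints of $e$ so that $a$ is reached
first, with real angle $\phi$.

\begin{lemma}\label{toggle}
Suppose that $a$ is reached first, with real angle $\phi$. The steps that use a
slot of $e$ change the real angle as follows.
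\begin{itemize}
\item[(A)] If $x$ and $y$ are not connected in $\omega\setminus\{e\}$:
\[
\gamma^0:\ \phi\to\phi+60;\qquad
\gamma^1:\ \phi\to\phi-120\ \text{ and }\ \phi+180\to\phi+60 .
\]
\item[(B)] If $x$ and $y$ are connected in $\omega\setminus\{e\}$:
\[
\gamma^0:\ \phi\to\phi+60\ \text{ and }\ \phi-180\to\phi-120;\qquad
\gamma^1:\ \phi\to\phi-120 .
\]
\end{itemize}
Moreover, any slot used by both walks is used at the same angle.
\end{lemma}

\noindent{\it Proof.}
Opening $e$ exchanges the successors of $a$ and $a'$.

In case (A), these corners belong to different orbits when $e$ is closed, and
opening $e$ merges the two orbits. Thus $\gamma^0$ contains the step $a\to b$,
which in $\gamma^1$ is replaced by an excursion $a\to b'\to\cdots\to a'\to b$.
From $b$ on, the two walks take the same steps. By Lemma~\ref{turn} they end
with the same real angle, so both have angle $\phi+60$ at $b$. It follows that
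$\gamma^1$ has angle $\phi+180$ at $a'$.

In case (B), the closed edge $e$ lies in a single face of the cluster of $x$
and $y$. Hence $a$ and $a'$ belong to the same orbit. Thus $\gamma^0$ contains
an excursion $a\to b\to\cdots\to a'\to b'$, which in $\gamma^1$ is replaced by
the step $a\to b'$. As before, both walks have the same angle at $b'$, namely
$\phi-120$. So $\gamma^0$ has angle $\phi-180$ at $a'$.

In each case the walks have the same steps and the same real angles before and
after the excursion. This gives the last claim. \hfill$\Box$

\medskip
The point of the construction of $H$ is that the real angles along the cuts do
not depend on the cut, on the level, or on the configuration.

\begin{lemma}\label{ends}
If an end $x$ is connected to $o$, then $\gamma$ uses its four vacant slots at
exactly the real angles listed in \emph{(\ref{vacant})}.
\end{lemma}

\noindent{\it Proof.}
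For $x=o$, these slots are used in the last four steps of $\gamma$, and the
claim follows from Lemma~\ref{turn}.

Let $x\ne o$. There is a simple path $P$ in $H$ from $o$ to $x$ that never
descends a level and whose last edge is the row edge at $x$. This follows by
induction on the level: each row after the first can be entered from below at
an inner vertex, and one can then move along it in either direction. The
successive edges of $P$ have directions
$\theta_1,\dots,\theta_m\in\{\pm30,\pm90\}$, with
$|\theta_{i+1}-\theta_i|<180$.

Suppose first that $\omega=P$. The walk $\gamma$ enters the first edge of $P$
at angle $\theta_1$. If it enters the $i$th edge at angle $\theta_i$, it arrives
at the next vertex with $\phi=\theta_i-150$. It then uses the slots of that
vertex at angles $\theta_i-120,\theta_i-60,\dots$ until it meets an open edge.
Hence it enters the next edge at angle $\theta_{i+1}$. At $x$ it uses the slots
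at angles $\theta_m-120,\dots,\theta_m+120$. Now $\theta_m=90$ at a left end
and $\theta_m=-90$ at a right end, which gives (\ref{vacant}).

For general $\omega$, pass from $P$ to $P\cup\omega$ and then to $\omega$,
changing one edge at a time. The vertex $x$ remains connected to $o$ throughout,
so its vacant slots are always used, by Lemma~\ref{turn}. Their angles never
change, by Lemma~\ref{toggle}. \hfill$\Box$

\subsection{Proof of Theorem \ref{flux}}\label{proof-flux}

Let $\omega$ have law $\mu_S$, with all edges outside $E(S)$ closed. Put
\[
\chi(\phi)=e^{i\pi\phi/240},\qquad t=\chi(60)=e^{i\pi/4}.
\]
To a step of $\gamma$ from real angle $\phi$ to real angle $\phi'$, assign the
{\bf increment} $\chi(\phi')-\chi(\phi)$. By Lemma~\ref{turn}, the increments
add up to
\begin{equation}\label{total}
\chi(240)-\chi(-120)=-1+i .
\end{equation}
We sort the steps into three classes. The slot used may hold an edge of $E(S)$,
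be vacant, or hold an edge leaving $S$.

For $e=xy\in E(S)$, let $I_e$ be the sum of the increments of the steps that
use a slot of $e$. We claim that $I_e$ has mean zero; this is the local
relation of the parafermionic observable. Condition on all edges other than
$e$. If $\gamma$ does not reach $e$, then $I_e=0$. Otherwise we apply
Lemma~\ref{toggle}.

In case (A), the conditional probabilities that $e$ is closed and open are in
the ratio $q:v$. The conditional mean of $I_e$ is therefore a multiple of
\begin{equation}\label{caseA}
q\,(t-1)+v\,(t^{-2}-1+t-t^{3}).
\end{equation}
Since $q=\sqrt2\,v$, $t^{-2}=-i$ and $t-t^3=\sqrt2$, this equals
\[
v\,(1+i-\sqrt2)+v\,(\sqrt2-1-i)=0 .
\]
In case (B) the ratio is $1:v$, and the conditional mean is a multiple of
\begin{equation}\label{caseB}
(t-1+t^{-2}-t^{-3})+v\,(t^{-2}-1).
\end{equation}
Since $t-t^{-3}=\sqrt2\,(1+i)$, this equals $(\sqrt2-1)(1+i)-v\,(1+i)=0$. The
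claim is proved.

Let $U$ be the set of used slots of the other two classes, and let $\theta_s$
be the angle at which $s\in U$ is used. None of these slots holds an open edge,
so the increment at $s$ is
\[
\chi(\theta_s+30)-\chi(\theta_s-30)=2i\sin(\pi/8)\,\chi(\theta_s).
\]
Take expectations in (\ref{total}), divide by $2i\sin(\pi/8)$, and take real
parts. Writing ${\mathbb E}$ for expectation under $\mu_S$, we get
\begin{equation}\label{identity}
{\mathbb E}\sum_{s\in U}\cos\frac{\pi\theta_s}{240}=\frac1{2\sin(\pi/8)}=\beta .
\end{equation}

By Lemma~\ref{ends}, each end connected to $o$ contributes to this sum, through
its four vacant slots, the amount
\begin{equation}\label{cancel}
\cos\frac{\pi}{8}+\cos\frac{3\pi}{8}+\cos\frac{5\pi}{8}+\cos\frac{7\pi}{8}=0 .
\end{equation}
Ends not connected to $o$ contribute nothing through their vacant slots. Every
remaining slot in $U$ is the slot at $x$ of a pair $(x,y)\in\Delta S$ with
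$o\leftrightarrow x$, and it contributes at most $1$. This proves
(\ref{fluxineq}). \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

We first return to independent percolation, by the usual comparison inequality
(see \cite[Section 3.4]{grimmett}). Under $\mu_S$, given all the other edges,
an edge is open with probability $v/(v+q)$ or $v/(v+1)$. Since $q<1$, both
numbers are at most
\[
\frac{v}{v+q}=\frac1{1+\sqrt2}=p_* .
\]
Revealing the edges one at a time shows that $\mu_S$ is stochastically
dominated by ${\mathbb P}_p$ for every $p\ge p_*$. Theorem~\ref{flux} now
gives, for percolation on $H$ and every finite $S\ni o$,
\begin{equation}\label{phi}
\sum_{(x,y)\in\Delta S}{\mathbb P}_p(o\leftrightarrow x\text{ in }S)\ \ge\ \beta
\qquad(p\ge p_*).
\end{equation}

The rest is the argument of \cite{dt}, which uses no symmetry of the graph. Fix
a finite set $\Lambda\ni o$ of vertices of $H$, and let
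$f(p)={\mathbb P}_p(o\leftrightarrow\Lambda^c)$. By Russo's formula,
\[
(1-p)f'(p)=\sum_e{\mathbb P}_p\big(e\text{ is closed and pivotal for }
\{o\leftrightarrow\Lambda^c\}\big).
\]
Let ${\cal S}$ be the set of vertices of $\Lambda$ that are not connected to
$\Lambda^c$. A closed pivotal edge can exist only if $o\in{\cal S}$. On the
event $\{{\cal S}=S\}$, with $o\in S$, the closed pivotal edges are exactly the
pairs $(x,y)\in\Delta S$ such that $o\leftrightarrow x$ in $S$. The event
$\{{\cal S}=S\}$ does not depend on the edges of $E(S)$. Hence, by (\ref{phi}),
\[
(1-p)f'(p)=\sum_{S\ni o}{\mathbb P}_p({\cal S}=S)
\sum_{(x,y)\in\Delta S}{\mathbb P}_p(o\leftrightarrow x\text{ in }S)
\ \ge\ \beta\,(1-f(p))
\]
for $p_*\le p<1$. Integrating from $p_*$ gives
\[
1-f(p)\le\Big(\frac{1-p}{1-p_*}\Big)^{\beta}.
\]
Let $\Lambda$ increase to the vertex set of $H$ and apply (\ref{HG}). This
proves the first inequality in (\ref{theta}). The second holds because
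$\beta>1$. \hfill$\Box$

\section{Other cluster weights}\label{last}

The parameters of Theorem~\ref{flux} lie on the curve $q=v^3+3v^2$, which for
$q\ge1$ is the critical curve of the random-cluster model on ${\mathbb T}$
\cite{bd}. For $0<\eta<\pi/6$, we parametrize this curve by
\begin{equation}\label{curve}
v=2\cos2\eta-1,\qquad q=v^3+3v^2 .
\end{equation}
Theorem~\ref{flux} is the case $\eta=\pi/8$. Critical percolation on
${\mathbb T}$, with $q=1$ and $v/(1+v)=2\sin(\pi/18)$, is the case
$\eta=\pi/9$.

\begin{proposition}\label{general}
Let $\pi/8\le\eta<\pi/6$, that is, $0<q\le2-\sqrt2$, and let $v,q$ be given by
\emph{(\ref{curve})}. For every finite $S\ni o$ in $H$,
\[
\sum_{(x,y)\in\Delta S}\mu_S(o\leftrightarrow x)\ \ge\
\frac{\cos2\eta\,\sin6\eta}{\sin\eta}\ >\ 0 .
\]
\end{proposition}

\noindent{\it Proof.}
Repeat the proof in Section~\ref{proof-flux} with $\chi(\phi)=e^{i\eta\phi/30}$
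and $t=e^{2i\eta}$. The expressions (\ref{caseA}) and (\ref{caseB}) vanish when
\[
(q+v)\sin\eta=v\sin5\eta,\qquad (1+v)\sin2\eta=\sin4\eta ,
\]
and both equations follow from (\ref{curve}). The right side of
(\ref{identity}) becomes
\[
\operatorname{Re}\frac{e^{8i\eta}-e^{-4i\eta}}{2i\sin\eta}
=\frac{\cos2\eta\,\sin6\eta}{\sin\eta}.
\]
The contribution (\ref{cancel}) of an end becomes
\begin{equation}\label{leak}
\cos\eta+\cos3\eta+\cos5\eta+\cos7\eta=2\cos4\eta\,(\cos\eta+\cos3\eta),
\end{equation}
which is nonpositive in the stated range. \hfill$\Box$

\medskip
Thus, for $q\le2-\sqrt2$, the boundary sum stays bounded below on the cut graph
of every triangulation in our class, at the very parameter given by the flat
lattice. The same statement for $q=1$ would answer the question of Angel,
Benjamini and Horesh. At $\eta=\pi/9$, however, the quantity (\ref{leak}) is
positive, and the identity no longer bounds the terms on $\Delta S$ from below.

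Within the range of Proposition~\ref{general}, the dominating density
$v/(v+q)=1/(1+3v+v^2)$ is smallest at $\eta=\pi/8$, which is why we chose that
value. We expect that a proof of the sharp bound $2\sin(\pi/18)$ will have to
make use of the open paths that cross the cuts.

\end{document}
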